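# Asymptotic Distribution of Sampling Estimators for Least Squares with Sample Size Proportional to Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Row sampling for least squares is most useful when the number $r$ of sampled rows is a small multiple of the number $p$ of predictors. Existing distribution theory for sampling from a fixed data set requires $r/p\to\infty$. We derive the limiting distribution when $r/p$ stays bounded, for deterministic data and unequal sampling probabilities. The main condition is that the off-diagonal entries of the hat matrix are small. The estimator remains asymptotically normal, but its variance is no longer the sandwich formula. The variance is instead given by the Green function of a graph whose edge weights are the squared cross-leverage scores. A leave-one-out correction centers each contrast at its full-sample value, and a variance estimator computed from the sampled responses gives asymptotically exact confidence intervals. For generic designs the normal approximation has error $p^{-1/2}$, up to logarithmic factors. We also determine the limiting loss and the probabilities that minimize its worst case. These give weight $p/r$ to the leverage scores and the remaining weight to a score determined by the loss.

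*Keywords:* least squares, randomized numerical linear algebra, leverage scores, asymptotic distribution, proportional asymptotics, confidence intervals

## 1 Introduction

Let $X\in\mathbb R^{n\times p}$ have full column rank and rows $x_i^T$, and let $Y\in\mathbb R^n$. Write
$$\hat\beta=(X^TX)^{-1}X^TY,\qquad e=Y-X\hat\beta$$
for the ordinary least squares (OLS) estimate and its residual, and assume $e\ne0$. Sampling methods in Randomized Numerical Linear Algebra (RandNLA) approximate $\hat\beta$ in two steps.

- **Step 1: Sampling.** Keep row $i$ with probability $q_i=r\pi_i$, independently of the other rows, where $\sum_i\pi_i=1$.
- **Step 2: Estimation.** Fit weighted least squares to the retained rows. The customary weights are $1/q_i$.

Ma, Zhang, Xing, Ma and Mahoney (2020) began the distributional study of such estimators, for sampling with replacement. With the data fixed and $r\to\infty$, they showed that the estimate of a contrast $a^T\hat\beta$ is asymptotically normal with variance $\sum_i g_i^2e_i^2/q_i$, where $g=X(X^TX)^{-1}a$. They used their variance formulas to choose sampling probabilities.

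Their argument linearizes the inverse of the sampled Gram matrix. When $r$ is proportional to $p$, two obstacles appear. First, the sampled Gram matrix is not close to its mean, so terms of every order contribute. Second, the standard error of a contrast is smaller than the norm of the error vector by a factor of about $\sqrt p$, so approximations that are accurate in norm do not suffice. This article overcomes both obstacles without assuming a probability model for $X$ or $Y$.

### 1.1 Main Results and Contributions

Let $H$ be the hat matrix, with leverage scores $h_i=H_{ii}$, and let $\circ$ denote the entrywise product. The results are expressed through one explicit matrix $G$. For small $q_i$, it is essentially
$$\{\operatorname{diag}(q)-H\circ H\}^{-1}.$$
The classical theory corresponds to dropping $H\circ H$.

**Distribution and confidence intervals.** We use weights $(1-h_i)/(q_i-h_i)$ and a leave-one-out correction. Theorem 1 gives a finite-sample bound on the distance between the standardized error and the normal law, with the variance written in terms of $G$. It also gives a consistent variance estimator. Theorem 2 treats the uncorrected estimator, which has a deterministic shift and an additional variance term. Corollary 1 covers inference on the parameters of a linear model.

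**Loss and sampling probabilities.** Theorem 3 shows that quadratic losses concentrate around an explicit value. Proposition 1 shows that, when the $q_i$ are small, the classical optimal value is too optimistic by a factor of at least $r/(r-p)$. It also identifies the asymptotically minimax probabilities.

### 1.2 Related Work

Ma, Mahoney and Yu (2015) studied the bias and variance of leverage sampling. The diverging-dimension theorem of Ma et al. (2020) requires $p$ to be polynomially smaller than $r$. Wang, Zhang and Dobriban (2024) developed inference for a range of sketching methods.

The closest results for fixed data are those of Niu, Liao, Ling and Mahoney (2025) and Niu, Garg, Dereziński and Liao (2026). They introduced debiasing weights proportional to $1/(q_i-h_i)$, and ours are the version for independent inclusion. They characterize the first two moments when $r$ is at least of order $p\log p$, with a variance error of order $(p/r)^{3/2}$ up to logarithms. That error does not vanish in our regime.

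Results for sampling in the proportional regime have relied on random designs. Dobriban and Liu (2019) computed efficiencies for rotationally invariant and elliptical designs. Lam, Dörnemann and Dette (2026) proved central limit theorems for uniformly subsampled ridge regression. Bouhadra and Dagdoug (2026) studied variance estimation for regression estimators in surveys. For deterministic incoherent frames, Kunisky (2023) found the limiting spectrum of a uniform sample. We know of no earlier limit law for row-sampled least squares with fixed data, unequal probabilities and bounded $r/p$.

Several ingredients are borrowed.

- The correction is the leave-one-out device of Wu and Gagnon-Bartsch (2018).
- The variance estimator resembles that of Chao et al. (2012) for many instruments.
- The expansion in Appendix A.1 is the multiple-scattering series of the coherent potential approximation (Soven, 1967).
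- Lemma 1 splits multiplication by a random variable into parts that raise, preserve and lower the degree. See Hora and Obata (2007), and Heidary (2026) for a use in sketching.
- Combining Stein's method with the Efron–Stein inequality follows Chatterjee (2008).

### 1.3 Outline

Section 2 gives the definitions, Section 3 states the results, and Section 4 concludes. The proofs are in the Appendix.

## 2 Estimators, Coherence and the Matrix $G$: Technical Definitions

Let $\xi_i\sim\text{Bernoulli}(q_i)$ be independent, and let $\mathcal S=\{i:\xi_i=1\}$. Put $K=H-\operatorname{diag}(h)$. We use the following condition throughout.

- *(A1) [Sampling condition].* For a fixed $\gamma<1$ and all $i$, we have $h_i\le\gamma q_i$ and $1/n\le q_i\le1-1/n$.

Since $\sum_ih_i=p$, this allows $r/p$ to be any constant greater than one.

**Estimators.** The *calibrated* weights and estimator are
$$w_i=\frac{1-h_i}{q_i-h_i},\qquad W=\operatorname{diag}(\xi_iw_i),\qquad \tilde\beta=(X^TWX)^{-1}X^TWY.$$
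For $i,j\in\mathcal S$, the sample hat matrix and the leave-one-out residuals are
$$\hat h_{ij}=\sqrt{w_iw_j}\,x_i^T(X^TWX)^{-1}x_j,\qquad \hat e_{(i)}=\frac{Y_i-x_i^T\tilde\beta}{1-\hat h_{ii}}.$$
For a deterministic nonzero $g\in\mathbb R^n$, we estimate $\theta=g^TY$ by
$$\hat\theta=g^TX\tilde\beta+\sum_{i\in\mathcal S}g_i\,(q_i^{-1}-\hat h_{ii})\,\hat e_{(i)}. \tag{1}$$
If $g=X(X^TX)^{-1}a$, then $\theta=a^T\hat\beta$ and $\hat\theta=a^T\tilde\beta_c$, where the *corrected* estimator is
$$\tilde\beta_c=\tilde\beta+(X^TX)^{-1}\sum_{i\in\mathcal S}(q_i^{-1}-\hat h_{ii})\,\hat e_{(i)}x_i.$$
Only the sampled responses are used. If a required inverse does not exist, the estimators may be defined arbitrarily.

**Coherence.** Define
$$\mu=\max_{i\ne j}\frac{|H_{ij}|}{\sqrt{q_iq_j}},\qquad \nu(b)=\max_i\frac{|b_i|}{\sqrt{q_i}\,\|b\|},$$
$$\eta=\max\{\mu,\nu(e),\nu(g)\},\qquad \delta=\eta(\log n)^4.$$
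Some restriction of this kind is needed. In a one-way layout with $p$ large groups, a sample of $O(p)$ rows misses some groups entirely.

**The matrix $G$.** Let
$$v_i=\frac{1-q_i}{q_i(1-h_i)^2},\qquad V=\operatorname{diag}(v),\qquad S=K\circ K,\qquad G=(V^{-1}-S)^{-1}.$$
The $j$th column sum of $SV$ is $v_jh_j(1-h_j)\le h_j/q_j\le\gamma$. Hence $G=\sum_{l\ge0}V(SV)^l$, and $G-V$ has nonnegative entries. Moreover,
$$G^{-1}=\operatorname{diag}(\kappa)+\mathcal L,\qquad \kappa_i=\frac{(1-h_i)(q_i-h_i)}{1-q_i}, \tag{2}$$
where $\mathcal L=\operatorname{diag}(S\mathbf 1)-S$ is the Laplacian of the graph with edge weights $H_{ij}^2$. In particular, $G\kappa=\mathbf 1$.

## 3 Sampling Estimation Methods

The constants $c,C>0$ in the theorems depend only on $\gamma$, and $\mathcal N$ is a standard normal variable. The normalizations of $e$ and $g$ lose no generality, by homogeneity.

### 3.1 Conditional Inference: Approximating the Full Sample Estimate

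Define the asymptotic variance
$$\sigma^2=\sum_iv_ig_i^2e_i^2+\frac12\sum_{i,j}(G-V)_{ij}\,(g_ie_j+g_je_i)^2 \tag{3}$$
and its estimator
$$\hat\sigma^2=\sum_{i\in\mathcal S}\frac{1-q_i}{q_i^2}\,g_i^2\hat e_{(i)}^2+\sum_{\substack{i,j\in\mathcal S\\ i\ne j}}\hat h_{ij}^2\alpha_i\alpha_j,\qquad \alpha_i=\frac{(1-q_i)g_i\hat e_{(i)}}{q_i-h_i}. \tag{4}$$

**Theorem 1 (Corrected estimator).** *Assume (A1), $\|e\|=\|g\|=1$, $\sigma>0$ and $\delta\le c$. For every 1-Lipschitz function $f$ with $|f|\le1$,*
$$\left|\mathrm E f\Big(\frac{\hat\theta-\theta}{\sigma}\Big)-\mathrm Ef(\mathcal N)\right|\le\frac{C\delta^4}{\sigma^3}.$$
*Also, for $0<t\le1$,*
$$P\big(|\hat\sigma^2-\sigma^2|>t\sigma^2\big)\le \frac{C\delta^3}{t\sigma^2}.$$
*Consequently, along any sequence of problems with $\delta^4/\sigma^3\to0$,*
$$(\hat\theta-\theta)/\hat\sigma\xrightarrow{d}N(0,1).$$

**Remark.** Typically $\sigma^2$ is of order $1/r$. The condition then reads $\eta=o(r^{-3/8}(\log n)^{-4})$, and it does not require $r/p$ to be large. Generic data have $\eta$ of order $r^{-1/2}$ up to logarithms (Section 3.4), and the error bound is then of that order too.

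**Remark.** The first sum in (3) is the classical variance, with finite-population factors. The second is nonnegative. It sums the contributions of walks that carry a residual from row to row along cross-leverage scores. Since $g$ need not lie in the column space of $X$, the theorem also covers regression estimators of population totals.

For the uncorrected estimator, put
$$u=V^{-1}G(g\circ e),\qquad \sigma_*^2=\sigma^2+\sum_iv_i(u_i^2-g_i^2e_i^2).$$

**Theorem 2 (Uncorrected estimator).** *In the setting of Theorem 1, let $g=X(X^TX)^{-1}a$. Then $\sigma_*\ge\sigma/2$, and there is a deterministic $m$ with $|m|\le C\delta$ such that*
$$\left|\mathrm E f\Big(\frac{a^T(\tilde\beta-\hat\beta)-m}{\sigma_*}\Big)-\mathrm Ef(\mathcal N)\right|\le C\Big(\frac{\delta^4}{\sigma^3}+\frac{\delta^3\sqrt r}{\sigma}\Big).$$

**Remark.** The bound on $m$ is not small compared with $\sigma$. Confidence intervals for a prescribed contrast should therefore use $\tilde\beta_c$.

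### 3.2 Unconditional Inference: Estimating Model Parameters

**Corollary 1.** *Let $Y=X\beta_0+\varepsilon$, where $\varepsilon\sim N(0,\sigma_\varepsilon^2I)$ is independent of the sampling, and let $g=X(X^TX)^{-1}a$. Assume (A1), and suppose that $\delta^4(\|g\|\|e\|/\sigma)^3\to0$ in probability. Put*
$$\hat\sigma_\varepsilon^2=\frac1{n-p}\sum_{i\in\mathcal S}\frac{(1-h_i)(q_i-h_i)}{q_i^2}\,\hat e_{(i)}^2.$$
*Then*
$$\frac{a^T(\tilde\beta_c-\beta_0)}{(\hat\sigma^2+\hat\sigma_\varepsilon^2\|g\|^2)^{1/2}}\xrightarrow{d}N(0,1).$$

### 3.3 Loss and Optimal Sampling Probabilities

For a matrix $L$ with $p$ columns, let $\ell_i=\|L(X^TX)^{-1}x_i\|^2$. Define the asymptotic mean squared error and its estimator by
$$\mathrm{AMSE}=\ell^TG(e\circ e),\qquad \widehat{\mathrm{AMSE}}=\sum_{i\in\mathcal S}\frac{1-q_i}{q_i^2}\,\ell_i\hat e_{(i)}^2.$$

**Theorem 3 (Loss).** *Take $\eta=\max\{\mu,\nu(e)\}$ in the definition of $\delta$. Assume (A1), $\|e\|=1$, $\|L(X^TX)^{-1/2}\|\le1$ and $\delta\le c$. For $0<t\le1$, each of*
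$$\|L(\tilde\beta-\hat\beta)\|^2,\qquad\|L(\tilde\beta_c-\hat\beta)\|^2,\qquad\widehat{\mathrm{AMSE}}$$
*is within $t$ of $\mathrm{AMSE}$ with probability at least $1-C\delta/t$. Moreover, $\|X(\tilde\beta_c-\tilde\beta)\|\le C\delta$ with probability at least $1-n^{-10}$.*

**Remark.** This theorem needs only $\eta=o((\log n)^{-4})$. Since $G\kappa=\mathbf 1$ and $G$ has nonnegative entries,
$$\min_i\frac{\ell_i}{\kappa_i}\le\frac{\mathrm{AMSE}}{\|e\|^2}\le\max_i\frac{\ell_i}{\kappa_i}. \tag{5}$$

**Proposition 1.** *Suppose that $\ell_i>0$ and $h_i<q_i<1$ for all $i$. Let $\bar q=\max_iq_i$.*

1. *For every $Y$,*
$$\mathrm{AMSE}\ge(1-\bar q)\,\frac{\big(\sum_i\sqrt{\ell_i}\,|e_i|\big)^2}{r-p}.$$
2. *For some $Y$ with $e\neq0$,*
$$\mathrm{AMSE}\ge(1-\bar q)^3\,\frac{\|e\|^2\sum_i\ell_i}{r-p}.$$
3. *Let $\lambda>0$ and*
$$q_i=\frac{h_i(1-h_i)+\lambda\ell_i}{1-h_i+\lambda\ell_i}.$$
*Then, for every $Y$,*
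$$\mathrm{AMSE}=\frac{\|e\|^2}{\lambda}\le\frac{\|e\|^2\sum_i\ell_i}{r-p}.$$

**Remark.** When $\bar q\to0$, parts 2 and 3 match. The probabilities that minimize the worst-case AMSE are then, asymptotically,
$$\pi_i=\frac pr\cdot\frac{h_i}{p}+\Big(1-\frac pr\Big)\frac{\ell_i}{\sum_j\ell_j}.$$
For $L=I$, $X$ and $X^TX$, the score $\ell_i$ equals $\|(X^TX)^{-1}x_i\|^2$, $h_i$ and $\|x_i\|^2$, respectively. Mixtures involving the first two scores were used by Dereziński et al. (2019). Here the mixing weight is determined exactly. Part 1 should be compared with the classical optimum, which has $r$ in the denominator.

### 3.4 Relationship of the Sampling Estimators, and Examples

**Other weights.** Consider any positive weights $w_i^\circ$. Suppose that a positive diagonal matrix $D$ solves
$$D_{ii}=w_i^\circ\,\frac{q_i-h_i^D}{1-h_i^D},$$
where $h_i^D$ are the leverage scores of $D^{1/2}X$. An analogous equation appears in Niu et al. (2025). The estimator with weights $w_i^\circ$ is then the calibrated estimator for $(D^{1/2}X,D^{1/2}Y)$.

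If the rescaled data satisfy our conditions, Theorems 2 and 3 apply with $\hat\beta$ replaced by
$$\hat\beta+(X^TDX)^{-1}X^TDe.$$
For $w_i^\circ=1/q_i$, the matrix $D$ can be scalar only if $q_i(1-h_i)/(q_i-h_i)$ is constant in $i$. For small $q_i$, this singles out leverage sampling. In that case, (5) gives the prediction loss $p\|e\|^2/(r-p)$ to first order.

**Example 1: Incoherent designs.** Take uniform sampling, with $p/r$ bounded away from 0 and 1 and $r/n$ bounded away from 1. If the rows of $X$ form an equiangular tight frame and $n\asymp p$, then $\mu\asymp p^{-1/2}$. If the rows and errors are Gaussian and $n$ is polynomial in $p$, rotational invariance gives $\eta=O_P(\sqrt{\log n/p})$ and $\sigma^2\gtrsim\|g\|^2\|e\|^2/p$ for any fixed contrast.

**Example 2: Arbitrary data after preconditioning.** Let $\mathcal F$ be an orthogonal matrix with entries $\pm n^{-1/2}$, and let $D_1,D_2$ be independent diagonal matrices of random signs. Multiplying $X$ and $Y$ by $\mathcal FD_2\mathcal FD_1$ leaves $\hat\beta$ unchanged. See Yang (2026) for the embedding properties of this transform.

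**Proposition 2.** *Let $q_i=r/n$, with $p/r$ and $r/n$ as in Example 1, and suppose $\log n=o(p)$. For any $X$, $Y$ and $a\ne0$, with probability tending to one the transformed data satisfy (A1), $\eta\lesssim\sqrt{\log n/p}$ and $\sigma^2\gtrsim\|g\|^2\|e\|^2/p$. The normal approximation errors in Theorems 1 and 2 are then $O((\log n)^{18}/\sqrt p)$.*

## 4 Conclusion

When the sample size is proportional to the dimension, sampling estimators on incoherent data are still asymptotically normal. Their centering, variance and optimal probabilities all differ from the classical ones, and the cross-leverage scores enter the variance through the matrix $G$.

We have treated independent inclusion only, and we do not claim that the exponent $3/8$ is sharp. The procedures use the exact leverage scores and $(X^TX)^{-1}$, so they are directly suited to problems in which responses are the scarce resource. The effect of computing these quantities approximately remains to be studied.

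## References

- Bouhadra, K. and M. Dagdoug (2026). High-dimensional variance estimation for the generalized regression estimator. arXiv:2607.05570.
- Chao, J., N. Swanson, J. Hausman, W. Newey and T. Woutersen (2012). Asymptotic distribution of JIVE in a heteroskedastic IV regression with many instruments. *Econometric Theory* 28.
- Chatterjee, S. (2008). A new method of normal approximation. *Annals of Probability* 36.
- Chen, L., L. Goldstein and Q.-M. Shao (2011). *Normal Approximation by Stein's Method*. Springer.
- Dereziński, M., K. Clarkson, M. Mahoney and M. Warmuth (2019). Minimax experimental design. *COLT*.
- Dobriban, E. and S. Liu (2019). Asymptotics for sketching in least squares regression. *NeurIPS*.
- Heidary, D. (2026). SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978.
- Hora, A. and N. Obata (2007). *Quantum Probability and Spectral Analysis of Graphs*. Springer.
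- Kunisky, D. (2023). Generic MANOVA limit theorems for products of projections. arXiv:2301.09543.
- Lam, T., N. Dörnemann and H. Dette (2026). Central limit theorems for high-dimensional ridge regression under uniform subsampling. arXiv:2610.38763.
- Ma, P., M. Mahoney and B. Yu (2015). A statistical perspective on algorithmic leveraging. *JMLR* 16.
- Ma, P., X. Zhang, X. Xing, J. Ma and M. Mahoney (2020). Asymptotic analysis of sampling estimators for randomized numerical linear algebra algorithms. arXiv:2002.10526.
- Niu, C., S. Garg, M. Dereziński and Z. Liao (2026). Debiasing random oblique projections for subsampled OLS and fast CUR in high dimensions. arXiv:2605.24955.
- Niu, C., Z. Liao, Z. Ling and M. Mahoney (2025). Fundamental bias in inverting random sampling matrices with application to sub-sampled Newton. arXiv:2502.13583.
- Rudelson, M. and R. Vershynin (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electronic Communications in Probability* 18.
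- Soven, P. (1967). Coherent-potential model of substitutional disordered alloys. *Physical Review* 156.
- Wang, L., Z. Zhang and E. Dobriban (2024). Inference in randomized least squares and PCA via normality of quadratic forms. arXiv:2404.00912.
- Wu, E. and J. Gagnon-Bartsch (2018). The LOOP estimator: adjusting for covariates in randomized experiments. *Evaluation Review* 42.
- Yang, Y. (2026). Subspace embeddings with the rerandomized SRHT. arXiv:2609.13946.

## Appendix A. Proofs of the Main Results

### A.1 Notation and Technical Preliminaries

We take $\|e\|=\|g\|=1$. The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $\gamma$. We write $O_1(x)$ for a random variable whose mean absolute value is $O(x)$. "With high probability" (w.h.p.) means outside an event of probability at most $n^{-C_0}$, where $C_0$ is an absolute constant that may be taken as large as needed. Since $1=\sum_ie_i^2\le\eta^2r$, we have $\delta\ge\eta\ge n^{-1/2}$.

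Let $U=X(X^TX)^{-1/2}$ and $A=U^TWU$. Define
$$c_i=\frac1{1-h_i},\qquad t_i=c_i\Big(\frac{\xi_i}{q_i}-1\Big),\qquad \omega_i=1+\frac{\xi_i}{q_i},\qquad N_i=\frac1{1-h_it_i},$$
and let $T,\Omega,N$ be the diagonal matrices with entries $t_i,\omega_i,N_i$. Put $\|x\|_\omega^2=\sum_i\omega_ix_i^2$. Then
$$\mathrm Et_i=0,\qquad \mathrm Et_i^2=v_i\lesssim1/q_i,\qquad |t_i|\lesssim\omega_i\le2/q_i.$$
Also, $N_i$ equals $1-h_i$ if $\xi_i=0$ and $q_iw_i$ if $\xi_i=1$, so $N_i\asymp1$. The calibrated weights are chosen so that
$$\Delta:=W-I=TN,\qquad I+KT=(I+H\Delta)N^{-1}.$$

When $A$ is invertible, set $\tilde b=(I+KT)^{-1}b$ for $b\in\mathbb R^n$, and $R=(I+KT)^{-1}K$. The Woodbury identity gives
$$\tilde b=N(b-UA^{-1}U^T\Delta b),\qquad R=NUA^{-1}U^TN-\operatorname{diag}(h)N. \tag{6}$$
Thus $R$ is symmetric, and
$$\tilde b=b-KT\tilde b=b-RTb.$$
In particular, $\tilde e=N(Y-X\tilde\beta)$. The weighted normal equations then yield
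$$z:=(X^TX)^{1/2}(\tilde\beta-\hat\beta)=U^TT\tilde e. \tag{7}$$

Let $F_i$ be the value of $\tilde e_i$ when $\xi_i$ is set to zero. It equals $1-h_i$ times the residual of row $i$ in the fit that omits this row. Rearranging (1),
$$\hat\theta-\theta=Z:=\sum_ig_it_iF_i,\qquad F_i\text{ independent of }\xi_i. \tag{8}$$

### A.2 Bounds on $R$ and $\tilde b$

Let $\chi_i=t_i/\sqrt{v_i}$. The products $\chi_J=\prod_{j\in J}\chi_j$ form an orthonormal basis for functions of $\xi$. A random vector $\psi\in\mathbb R^n$ has coefficients $\psi(i,J)=\mathrm E\psi_i\chi_J$. Its degree is the largest $|J|$ with a nonzero coefficient.

Call $(i,J)$ *inner* if $i\in J$ and *outer* otherwise. Let $\Lambda$ divide each inner coefficient by $\sqrt{q_i}$. Write $\|\psi\|_*$ for the Euclidean norm of the array $\Lambda\psi$, and $\|\psi\|_{\rm in}$ for the norm of its inner part.

Write $\psi_i=\psi_i'+\psi_i''\chi_i$, with $\psi_i',\psi_i''$ independent of $\xi_i$. Then $\mathrm E\,\omega_i\psi_i^2\le3\mathrm E(\psi_i'^2+\psi_i''^2/q_i)$, so
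$$\mathrm E\|\psi\|_\omega^2\le3\|\psi\|_*^2.$$

**Lemma 1.** *There are $c>0$ and $\rho<1$, depending only on $\gamma$, with the following property. If $d\mu\le c$ and $\deg\psi+l\le d$, then*
$$\|(KT)^l\psi\|_*\lesssim\rho^l\|\psi\|_*,\qquad \|(KT)^l\psi\|_{\rm in}\lesssim\|\psi\|_{\rm in}+d\mu\|\psi\|_*.$$

*Proof.* Compress $T'=\Lambda^{-1}T\Lambda^{-1}$ and $K'=\Lambda K\Lambda$ to coefficients with $|J|\le d$. Both operators are symmetric, and $\Lambda(KT)^l\psi=(K'T')^l\Lambda\psi$. Index the outer and inner blocks by 0 and 1.

For $i\notin J$, the operator $T'$ acts on the coordinates $(i,J)$ and $(i,J\cup\{i\})$ as
$$c_i\begin{pmatrix}0&\sqrt{1-q_i}\\ \sqrt{1-q_i}&1-2q_i\end{pmatrix}.$$
Hence $\|T'\|\lesssim1$ and $T'_{00}=0$.

The operator $K'$ acts separately for each $J$, with $\|K'_{00}\|\le1$ and $\|K'_{11}\|\le d\mu$. Since $H^2=H$, we have $(K^2)_{ii}=h_i(1-h_i)$, and $(K^2)_{ij}=(1-h_i-h_j)H_{ij}$ for $i\ne j$. Therefore, for each $J$,
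$$K_{01}'^TK'_{01}\preceq\operatorname{diag}\{h_i(1-h_i)/q_i\}_{i\in J}+d\mu I.$$
Thus $\|K'_{01}\|\lesssim1$. For small $c$, the operator $P=K'_{01}T'_{10}$ satisfies
$$\|P\|^2\le\max_iv_ih_i(1-h_i)+O(d\mu)\le(1+\gamma)/2.$$

Let $B=K'T'$, and let $B_0$ be the same product with $K'_{11}$ replaced by zero. Then $\|B-B_0\|\lesssim d\mu$, and
$$B_0=\begin{pmatrix}P&*\\0&K'_{10}T'_{01}\end{pmatrix},\qquad (K'_{10}T'_{01})^j=K'_{10}(P^T)^{j-1}T'_{01}.$$
It follows that $\|B_0^l\|\le C_1\rho_1^l$ for some $C_1$ and $\rho_1<1$. Expanding $B^l$ in $B_0$ and $B-B_0$ gives
$$\|B^l\|\le C_1(\rho_1+C_1\|B-B_0\|)^l.$$
This proves the first claim for small $c$. Telescoping gives $\|B^l-B_0^l\|\lesssim d\mu$. The second claim follows because $B_0$ maps outer vectors to outer vectors. ∎

Call a deterministic vector $b$ *spread* if $\|b\|\le1$ and $|b_i|\le\eta\sqrt{q_i}$ for all $i$. The vectors $e$, $g$ and $K_{\cdot j}/\sqrt{q_j}$ are spread.

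**Lemma 2.** *Suppose $\delta\le c$. Let $b$ be spread, and let $a\in\mathbb R^n$ be deterministic with $\|a\|\le1$ and $|a_i|\le\sqrt{q_i}$. The following hold w.h.p.*

1. *$\|A^{-1}\|+\|\Omega^{1/2}U\|+\|\Omega^{1/2}R\Omega^{1/2}\|\lesssim1$.*
2. *$|a^TT\tilde b|\lesssim\delta$.*
3. *$\|b\|_\omega+\|\tilde b\|_\omega\lesssim1$, and $|\tilde b_i|\lesssim\delta\sqrt{q_i}$ for all $i$.*
4. *$|R_{ij}|\lesssim\delta\sqrt{q_iq_j}$ and $\|R_{\cdot j}\|_\omega^2\lesssim q_j$ for all $i,j$.*

*Proof.* Let $k=\lceil C\log n\rceil$ with $C$ large. We use the following observation twice. Let $\Xi$ be a positive semidefinite random matrix of size at most $p$ and degree at most $j$. Suppose that $\mathrm Ef^T\Xi f\le\lambda\mathrm E\|f\|^2$ for all random vectors $f$ of degree at most $jk$. Then multiplication by $\Xi$, compressed to such vectors, has norm at most $\lambda$. Applying it $k$ times to constant vectors gives $\mathrm E\operatorname{tr}\Xi^k\le p\lambda^k$. So $\|\Xi\|\le2\lambda$ w.h.p.

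*Part 1.* For $|J|\le d$, the matrix $(H_{ij}/\sqrt{q_iq_j})_{i,j\in J}$ has norm at most $1+d\mu$. Hence $\|Uf\|_*^2\le(2+d\mu)\mathrm E\|f\|^2$ when $\deg f\le d$.

Put $U_l=(KT)^lU$, and apply Lemma 1 and the observation to $\Xi=U_l^T\Omega U_l$. For any constant $M$, w.h.p. $\|\Omega^{1/2}U_l\|\lesssim\rho^l$ for all $l\le M$, with an implied constant independent of $M$.

The identity $T+\Delta\operatorname{diag}(h)T=\Delta$ gives $AU^TTU_l=U^T\Delta(U_l+U_{l+1})$. Therefore
$$A\Big\{I-U^TT\sum_{l<M}(-1)^lU_l\Big\}=I+(-1)^MU^T\Delta U_M.$$
The matrix in braces has norm $O(1)$. The last term has norm at most $1/2$ if $M$ is a large enough constant. Thus $\|A^{-1}\|\lesssim1$. By (6), we obtain the bound on $R$, and also $\|\tilde x\|_\omega\lesssim\|x\|_\omega$ for every vector $x$.

*Part 2.* Now let $M=\lceil C\log n\rceil$ and $d=2Mk+M$. Let $f$ be a scalar function of degree at most $2Mk$ with $\mathrm Ef^2=1$. Put $\psi_l=(KT)^l(bf)$, and define
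$$[\psi]^2=\sum_J\max_i\psi(i,J)^2/q_i.$$
Initially $[\psi_0]\le\eta$, $\|\psi_0\|_{\rm in}\le\sqrt d\,\eta$ and $\|\psi_0\|_*\lesssim1$. By Lemma 1, $\|\psi_l\|_*\lesssim1$ and $\|\psi_l\|_{\rm in}\lesssim d\eta$ for $l\le M$.

Applying $T'$ separately to the outer and inner parts of $\Lambda\psi_l$, we can write $T\psi_l=\Lambda(\phi^++\phi')$. Here
$$\phi^+(i,J)=\mathbf 1\{i\in J\}\sqrt{q_iv_i}\,\psi_l(i,J\setminus\{i\}),\qquad\|\phi^+\|\lesssim1,\qquad\|\phi'\|\lesssim d\eta.$$

Fix $J$. After scaling by $\Lambda$, the vector $K_{\cdot i}/\sqrt{q_i}$ has outer part of norm at most 1 and inner entries at most $\mu$ in absolute value. Since $\phi^+$ is inner,
$$[\psi_{l+1}]\lesssim\|\phi'\|+\sqrt d\,\mu\|\phi^+\|\lesssim d\eta.$$

After the same scaling, $a$ has norm at most $\sqrt{1+d}$. By Cauchy–Schwarz,
$$\mathrm E(a^TT\psi_l)^2\lesssim d\|\phi'\|^2+d\sum_{i,J}a_i^2v_i\psi_l(i,J)^2\lesssim d\|\phi'\|^2+d[\psi_l]^2\lesssim d^3\eta^2.$$
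The observation, applied to the square of $a^TT\sum_{l<M}(-KT)^lb$, shows that this sum is $O(Md^{3/2}\eta)=O(\delta)$ w.h.p.

The remainder of the series for $\tilde b$ is $(I+KT)^{-1}(-KT)^Mb$. By Part 1, Lemma 1 and Markov's inequality, its $\omega$-norm is at most $n^{-2}$ w.h.p. Since $\|a\|_\omega^2\le n+1$, its contribution is $O(\delta)$.

*Parts 3 and 4.* The summands $\xi_ib_i^2/q_i$ are at most $\eta^2$, so Chernoff's bound gives $\|b\|_\omega\lesssim1$. The bound on $\tilde b_i$ follows from $\tilde b=b-KT\tilde b$ and Part 2 with $a=K_{\cdot i}/\sqrt{q_i}$. Part 4 is Part 3 with $b=K_{\cdot j}/\sqrt{q_j}$. ∎

**Exceptional events.** From now on, set $R$ and all $\tilde b$ to zero outside the event in Part 1, and define $z$, $F_i$ and $Z$ from these versions. W.h.p. they agree with the original quantities. Every variable below is now bounded by a fixed power of $n$.

Since $1/n\le q_i\le1-1/n$, any w.h.p. statement also holds w.h.p. at all configurations obtained by flipping at most two of the $\xi_i$. For large $C_0$, exceptional events therefore contribute at most $n^{-100}$ to the expectations below. We omit these contributions, and pointwise bounds are understood to hold w.h.p.

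### A.3 Concentration and Means

Let $\xi^j$ be $\xi$ with coordinate $j$ flipped. The flip changes $t_j$ by $\tau_j=\pm c_j/q_j$. Define
$$\partial_jf=\{f(\xi^j)-f(\xi)\}/\tau_j.$$
Since $f$ is affine in $t_j$, we have
$$\mathrm E\,t_jf=v_j\mathrm E\,\partial_jf,\qquad \operatorname{Var}f\le\sum_jv_j\mathrm E(\partial_jf)^2. \tag{9}$$
The second relation is the Efron–Stein inequality. The Sherman–Morrison formula gives
$$\partial_j\tilde b=-\vartheta_j\tilde b_jR_{\cdot j},\qquad \vartheta_j=(1+\tau_jR_{jj})^{-1}=1+O(\delta). \tag{10}$$
This also applies to the columns of $R$. In particular, $\tilde b_j(\xi^j)=\vartheta_j\tilde b_j$.

**Lemma 3.** *Let $k\in\{2,4\}$, and let each of $x^1,\dots,x^k$ be $b$ or $\tilde b$ for some spread $b$. Let $\varphi$ be deterministic with $|\varphi_i|\lesssim1$. For $\zeta_i\equiv1$ or $\zeta_i\equiv\xi_i/q_i$, put*
$$P_\zeta=\sum_i\varphi_i\zeta_iq_i^{1-k/2}\prod_{s=1}^kx_i^s.$$
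*Then $|P_\zeta|\lesssim\delta^{k-2}$, and $\mathrm E\,\omega_j(P_\zeta-\mathrm EP_1)^2\lesssim\delta^{2k-2}$ for every $j$.*

*Proof.* For the first claim, bound two factors in $\omega$-norm and the others entrywise.

Let $y^s_i=\varphi_iq_i^{1-k/2}\prod_{s'\ne s}x_i^{s'}$, so that $\|y^s\|_\omega\lesssim\delta^{k-2}$. Expanding the product by (10) gives
$$\partial_jP_\zeta=-\vartheta_j\sum_{s\text{ random}}x_j^s\,\{R(\zeta\circ y^s)\}_j+O\Big(\delta^{k-2}\sum_{s<s'}|x_j^sx_j^{s'}|\Big).$$
The remainder collects the change in $\zeta_j$ and the terms in which at least two factors change. The latter are summed over $i$ using $\sum_i\omega_iR_{ij}^2\lesssim q_j$.

We have $v_j(x_j^s)^2\lesssim\delta^2$ and $\|R(\zeta\circ y^s)\|\lesssim\delta^{k-2}$. Thus (9) gives $\operatorname{Var}P_\zeta\lesssim\delta^{2k-2}$.

Also $|\{R(\zeta\circ y^s)\}_j|\lesssim\sqrt{q_j}\,\delta^{k-2}$, so a single flip changes $P_\zeta$ by $O(\delta^{k-1})$. The second-moment bound therefore persists given $\xi_j=1$, which accounts for the weight $\omega_j$.

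Finally, flipping $\xi_i$ multiplies $\prod_sx_i^s$ by $1+O(\delta)$. Hence $|\mathrm EP_\zeta-\mathrm EP_1|\lesssim\delta^{k-1}$. ∎

**Lemma 4.** *For spread $b$ and $b'$,*
$$\|\mathrm E\tilde b-b\|\lesssim\delta,\qquad \big\|\mathrm E(\tilde b\circ\tilde b')-(I-SV)^{-1}(b\circ b')\big\|_1\lesssim\delta.$$

*Proof.* By (9) and (10), $|\mathrm Et_j\tilde b_j|\lesssim\delta\,\mathrm E|\tilde b_j|$. The first claim follows from $\tilde b=b-KT\tilde b$.

Let $\mathsf m=\mathrm E(\tilde b\circ\tilde b')$, and let $\Phi=\operatorname{diag}(\varphi)$ with $|\varphi_i|\le1$. The same identities give
$$\varphi^T\mathsf m=\varphi^T(b\circ b')+O(\delta)+\sum_jv_j\mathrm E\big[\vartheta_jR_{jj}\tilde b_j(K\Phi\tilde b')_j+\vartheta_j^2\tilde b_j\tilde b'_j(K\Phi R)_{jj}\big].$$
The first term in the brackets contributes $O(\delta)$, by Cauchy–Schwarz. For the second, use $R=K-KTR$ and Lemma 2(2) with $a=K\Phi K_{\cdot j}/\sqrt{q_j}$. This gives
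$$(K\Phi R)_{jj}=(S\varphi)_j+O(\delta q_j).$$
Hence $\varphi^T\{(I-SV)\mathsf m-b\circ b'\}=O(\delta)$ for every such $\varphi$. The claim follows because $\|SV\|_{1\to1}\le\gamma$. ∎

### A.4 Proofs of Theorems 1 and 2

Expanding (3), we have $\sigma^2=\Sigma_1+\Sigma_2$, where
$$\Sigma_1=(g\circ g)^TG(e\circ e),\qquad\Sigma_2=(g\circ e)^T(G-V)(g\circ e).$$
Since $|\Sigma_2|\le\Sigma_1\lesssim\eta^2$, we have $\sigma\lesssim\delta$. Define
$$Q_i^\zeta=\sum_j\zeta_jv_jg_j\tilde e_jR_{ij}^2,\qquad\bar Q_i=\mathrm EQ_i^1.$$
We write $Q_i^\xi$ for the case $\zeta_j=\xi_j/q_j$. Lemma 3 with $k=4$ gives
$$|Q_i^\zeta|\lesssim\delta^2q_i,\qquad \mathrm E\,\omega_i(Q_i^\zeta-\bar Q_i)^2\lesssim\delta^6q_i^2. \tag{11}$$

**Step 1: The derivative of $Z$.** Let $s_j=c_j/q_j$. By (10), $F_j=\varrho_j\tilde e_j$, where
$$\varrho_j=(1-\xi_js_jR_{jj})^{-1}=1+O(\delta).$$
For $i\ne j$, applying (10) to both factors gives
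$$\partial_iF_j=-\vartheta_i\varrho_jR_{ij}\tilde e_i-\xi_js_jR_{ij}^2\{\tilde e_j+O(\delta^2\sqrt{q_j})\}.$$

Insert this into $\partial_iZ=g_iF_i+\sum_{j\ne i}g_jt_j\partial_iF_j$, and use $RTg=g-\tilde g$ and $t_j\xi_js_j=v_j\xi_j/q_j$. The result is
$$\partial_iZ=\tilde e_i(\tilde g_i+\epsilon_i)-Q_i^\xi+O(\delta^3q_i), \tag{12}$$
where
$$\epsilon_i=O\{\delta(|g_i|+|\tilde g_i|)\}-\vartheta_i\{RT((\varrho-\mathbf 1)\circ g)\}_i.$$
The missing term $j=i$ of $Q_i^\xi$ is $O(\delta^4q_i)$ and has been absorbed. Lemma 2 gives $\|\epsilon\|\lesssim\delta$ and $|\epsilon_i|\lesssim\delta\sqrt{q_i}$. In particular, $|\partial_iZ|\lesssim\delta^2q_i$.

**Step 2: Identification of $\bar Q$.** Call a deterministic vector $y$ *admissible* if $|y_i|\lesssim\delta^2q_i$ and $\|y\|_1\lesssim1$. The vectors $g\circ e$, $\bar Q$ and $y^*=SG(g\circ e)$ are admissible. For $y^*$, this follows from $\|VS\|_{\infty\to\infty}=\|SV\|_{1\to1}\le\gamma$. Note that $Vy^*=(G-V)(g\circ e)$ and $u=g\circ e+y^*$.

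For admissible $y$, apply Lemmas 3 and 4 with $\varphi_i=v_iy_i/\delta^2$. Together with (11) and (12), they give
$$\sum_iv_iy_ig_iF_i=y^TV(g\circ e)+O_1(\delta^3), \tag{13}$$
$$\sum_iv_iy_i\partial_iZ=y^TG(g\circ e)-y^TV\bar Q+O_1(\delta^3).$$
The two left sides have equal means. Indeed, $\partial_iF_j$ is independent of $\xi_j$, so $\mathrm E\partial_iZ=g_i\mathrm EF_i$. Therefore
$$y^TV\bar Q=y^TVy^*+O(\delta^3),\qquad\sum_iv_iy_i\partial_iZ=y^TV(g\circ e)+O_1(\delta^3). \tag{14}$$

**Step 3: The cross term.** For either choice of $\zeta$ and of $\zeta'$,
$$\Pi_{\zeta,\zeta'}:=\sum_i\zeta_i'v_ig_i\tilde e_iQ_i^\zeta=\Sigma_2+O_1(\delta^3). \tag{15}$$
To see this, first replace $Q_i^\zeta$ by $\bar Q_i$, using (11) and Cauchy–Schwarz. Next replace $\zeta_i'\tilde e_i$ by $e_i$, using Lemmas 3 and 4 with $\varphi_i=v_i\bar Q_i/\delta^2$. Then apply (14) with $y=g\circ e$. Each step costs $O_1(\delta^3)$.

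**Step 4: The variance.** Let $\mathcal V=\sum_iv_ig_iF_i\partial_iZ$. By (12),
$$\mathcal V=\mathcal V_1-\Pi_{\xi,1}+O(\delta^3),\qquad\mathcal V_1=\sum_iv_ig_i\tilde g_i\tilde e_i^2.$$
Lemma 3 gives $\mathcal V_1=\mathrm E\mathcal V_1+O_1(\delta^3)$. Substituting $\tilde g=g-RTg$ and using (9),
$$\mathrm E\mathcal V_1=\sum_iv_ig_i^2\mathrm E\tilde e_i^2-\sum_{i,j}v_iv_jg_ig_j\mathrm E\,\partial_j(R_{ij}\tilde e_i^2).$$
The first sum is $\Sigma_1+O(\delta^3)$, by Lemma 4. By (10),
$$\partial_j(R_{ij}\tilde e_i^2)=-\vartheta_jR_{jj}R_{ij}\tilde e_i^2-2\vartheta_j^2R_{ij}^2\tilde e_i\tilde e_j+\tau_j\vartheta_j^3R_{ij}^3\tilde e_j^2.$$
We take the three terms in turn.

- The first contributes $O(\delta^3)$. Indeed, $|v_jR_{jj}|\lesssim\delta$, $\|R\|\lesssim1$, and the vector $(v_ig_i\tilde e_i^2)_i$ has norm $O(\delta^2)$.
- The second contributes $2\mathrm E\Pi_{1,1}+O(\delta^3)$ to $\mathrm E\mathcal V_1$.
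- The third contributes $O(\delta^3)$. Indeed, $\sum_iv_i|g_i||R_{ij}|^3\lesssim\delta^2q_j^{3/2}$ and $\sum_j|g_j|\tilde e_j^2/\sqrt{q_j}\lesssim\delta$.

Combining these with (15),
$$\mathcal V=\Sigma_1+2\Sigma_2-\Sigma_2+O_1(\delta^3)=\sigma^2+O_1(\delta^3). \tag{16}$$

**Step 5: Normal approximation.** For admissible $y$, put
$$Z_y=\sum_it_i(g_iF_i+y_i),\qquad\mathcal V_y=\sum_iv_i(g_iF_i+y_i)\,\partial_iZ_y.$$
By (13), (14) and (16),
$$\mathcal V_y=\sigma^2+2y^TV(g\circ e)+y^TVy+O_1(\delta^3). \tag{17}$$

For 1-Lipschitz $f$, Stein's equation $f_0'(x)-xf_0(x)=f(x)-\mathrm Ef(\mathcal N)$ has a solution with $|f_0'|\le1$ and $|f_0''|\le2$ (Chen, Goldstein and Shao, 2011, Lemma 2.4). The factor $g_iF_i+y_i$ is independent of $\xi_i$. So for any $s>0$, (9) and Taylor's formula give
$$\mathrm E\Big[\frac{Z_y}{s}f_0\Big(\frac{Z_y}s\Big)\Big]=\mathrm E\Big[\frac{\mathcal V_y}{s^2}f_0'\Big(\frac{Z_y}s\Big)\Big]+O\Big(\frac1{s^3}\,\mathrm E\sum_iv_i|g_iF_i+y_i|\,|\tau_i|(\partial_iZ_y)^2\Big).$$
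Since $|\partial_iZ_y|\lesssim\delta^2q_i$, the last sum is $O(\delta^4)$. Hence
$$|\mathrm Ef(Z_y/s)-\mathrm Ef(\mathcal N)|\lesssim\frac{\mathrm E|\mathcal V_y-s^2|}{s^2}+\frac{\delta^4}{s^3}. \tag{18}$$
Take $y=0$ and $s=\sigma$. Since $\sigma\lesssim\delta$, this proves the first claim of Theorem 1.

**Step 6: The variance estimator.** The first sum in (4) equals $\sum_i(\xi_i/q_i)v_ig_i^2F_i^2$. By Lemmas 3 and 4, it is $\Sigma_1+O_1(\delta^3)$.

For distinct sampled $i$ and $j$, (6) gives $R_{ij}^2=q_i^2q_j^2w_iw_j\hat h_{ij}^2$. Also $\alpha_i=q_iw_iv_ig_iF_i$. The second sum in (4) is therefore
$$\sum_{i\ne j}\frac{\xi_i\xi_j}{q_iq_j}\,v_iv_jg_ig_jF_iF_jR_{ij}^2.$$
The absolute values of its terms sum to $O(\delta^2)$, so replacing $F$ by $\tilde e$ costs $O(\delta^3)$. Adding the diagonal terms costs $O(\delta^4)$. What remains is $\Pi_{\xi,\xi}$, so (15) yields
$$\hat\sigma^2=\sigma^2+O_1(\delta^3).$$
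Markov's inequality gives the second claim of Theorem 1. The last claim follows from Slutsky's theorem and $\sigma\lesssim\delta$. ∎

**Step 7: Proof of Theorem 2.** We have
$$V^{1/2}(g\circ e)=(I-V^{1/2}SV^{1/2})V^{1/2}u,\qquad\|V^{1/2}SV^{1/2}\|\le\gamma.$$
Hence $\sum_iv_iu_i^2\ge\frac14\sum_iv_ig_i^2e_i^2$. By (3), $\sigma_*^2\ge\sigma^2/4$.

By (7), $a^T(\tilde\beta-\hat\beta)$ equals $Z^*:=g^TT\tilde e$. Put $m=\mathrm EZ^*$. The bound $|\mathrm Et_j\tilde e_j|\lesssim\delta\,\mathrm E|\tilde e_j|$ gives $|m|\lesssim\delta$. From (10),
$$\partial_j(T\tilde e)=\vartheta_j\tilde e_j(\mathbf 1_j-TR_{\cdot j}), \tag{19}$$
where $\mathbf 1_j$ is the $j$th coordinate vector. Thus $\partial_jZ^*=\vartheta_j\tilde e_j\tilde g_j$.

Comparing this with (12), and using (9) and (11),
$$\mathrm E(Z^*-m-Z_{\bar Q})^2\lesssim\delta^4+\delta^6\sum_iq_i\lesssim\delta^6r.$$
By (14) and (17), $\mathcal V_{\bar Q}=\sigma_*^2+O_1(\delta^3)$. Applying (18) with $y=\bar Q$ and $s=\sigma_*$ completes the proof. ∎

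### A.5 Proofs of Theorem 3 and Corollary 1

*Theorem 3.* Let $\Gamma=(X^TX)^{-1/2}L^TL(X^TX)^{-1/2}$ and $B=U\Gamma U^T$. Then $B_{jj}=\ell_j\le h_j$, and the loss of $\tilde\beta$ is
$$z^T\Gamma z=(T\tilde e)^TB\,T\tilde e.$$
By (19),
$$\partial_j(z^T\Gamma z)=2\vartheta_j\tilde e_j\{(I-RT)U\Gamma z\}_j+O(\tilde e_j^2).$$
The vector in braces has norm $O(1)$, so (9) gives variance $O(\delta^2)$.

For the mean, (9), (10) and (19) give
$$\mathrm Ez^T\Gamma z=\sum_jv_j\mathrm E\big[-\vartheta_jR_{jj}\tilde e_j(U\Gamma z)_j+\vartheta_j^2\tilde e_j^2\{\ell_j-(BTR)_{jj}\}\big].$$
The first term contributes $O(\delta)$. Lemma 2(2), with $a=B_{\cdot j}/\sqrt{q_j}$, gives $(BTR)_{jj}=O(\delta q_j)$. By Lemma 4, the mean is $\mathrm{AMSE}+O(\delta)$.

By (8), $(X^TX)^{1/2}(\tilde\beta_c-\tilde\beta)=U^TT(F-\tilde e)$, which has norm $O(\delta)$. Finally,
$$\widehat{\mathrm{AMSE}}=\sum_i(\xi_i/q_i)v_i\ell_iF_i^2=\mathrm{AMSE}+O_1(\delta),$$
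by Lemmas 3 and 4. Markov's inequality completes the proof. ∎

*Corollary 1.* Put $\varphi=(I-VS)\mathbf 1$. Then
$$(n-p)\hat\sigma_\varepsilon^2=\sum_i\varphi_i(\xi_i/q_i)F_i^2.$$
By Lemmas 3 and 4, this is $\|e\|^2(1+o_P(1))$. So $\hat\sigma^2_\varepsilon/\sigma_\varepsilon^2\to1$ in probability.

The variables $\hat\theta-\theta$ and $\sigma$ depend on $Y$ only through $e$. The variable $a^T(\hat\beta-\beta_0)=g^T\varepsilon$ has law $N(0,\sigma_\varepsilon^2\|g\|^2)$ and is independent of $(e,\xi)$. Apply Theorem 1 conditionally on $e$, and then Slutsky's theorem. ∎

### A.6 Proofs of Propositions 1 and 2

*Proposition 1.* By (2), $G$ is positive definite, and
$$\mathbf 1^TG^{-1}\mathbf 1=\sum_i\kappa_i\le\frac{r-p}{1-\bar q}.$$

For part 1, let $y_i=\sqrt{\ell_i}\,|e_i|$. Since $G$ is symmetric with nonnegative entries, the arithmetic–geometric mean inequality and Cauchy–Schwarz give
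$$\ell^TG(e\circ e)\ge y^TGy\ge\frac{(\mathbf 1^Ty)^2}{\sum_i\kappa_i}.$$

For part 2, let $Y_i=\pm\sqrt{\kappa_i}$ with independent random signs. Then $\mathrm Ee_i^2\ge(1-\bar q)^2\kappa_i$ and $\mathrm E\|e\|^2\le\sum_i\kappa_i$. Since $G\kappa=\mathbf 1$, the mean AMSE is at least $(1-\bar q)^2\sum_i\ell_i$. Some choice of signs therefore attains the stated ratio.

For part 3, the stated probabilities give $\kappa=\lambda\ell$, so $G\ell=\mathbf 1/\lambda$. They also satisfy $q_i-h_i\le\lambda\ell_i$, so $r-p\le\lambda\sum_i\ell_i$. ∎

*Proposition 2.* Let $P$ be a projection of rank $p$, and let $D$ be a diagonal matrix of random signs. The $(i,j)$ entry of $\mathcal FDPD\mathcal F^T$ is a quadratic form in the signs. Its matrix has Frobenius norm $\sqrt p/n$, operator norm at most $1/n$, and trace $\sum_k\mathcal F_{ik}\mathcal F_{jk}P_{kk}$.

By the Hanson–Wright inequality (Rudelson and Vershynin, 2013), w.h.p. every entry is within $O(\sqrt{p\log n}/n)$ of this trace. After the first round, the diagonal of the hat matrix is therefore $p/n+O(\sqrt{p\log n}/n)$. After the second round,
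$$H_{ij}=\frac pn\mathbf 1\{i=j\}+O\Big(\frac{\sqrt{p\log n}}n\Big).$$
By Hoeffding's inequality, the unit vectors $g$ and $e$ have entries $O(\sqrt{\log n/n})$ after each round. This proves (A1) and the bound on $\eta$.

Condition on the first round, with resulting vectors $g'$ and $e'$. For the final vectors, put $\Pi=\sum_ig_i^2e_i^2$. Then
$$\mathrm E\Pi=\frac1n\Big\{1+2(g'^Te')^2-2\sum_kg_k'^2e_k'^2\Big\}\ge\frac{1-o(1)}n.$$
Flipping sign $k$ changes $\Pi$ by
$$\pm4\big[g_k'\{\mathcal F^T(g\circ e\circ e)\}_k+e_k'\{\mathcal F^T(e\circ g\circ g)\}_k\big]+O(\log n/n^2).$$
The Efron–Stein and Khintchine inequalities give $\operatorname{Var}\Pi\lesssim(\log n)^2/n^3$. Thus $\Pi\ge1/(2n)$ with probability tending to one. By (3), $\sigma^2\gtrsim(n/r)\Pi\gtrsim1/p$. Substituting the bounds on $\eta$ and $\sigma$ into Theorems 1 and 2 gives the stated rate. ∎
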